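\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,amsthm}
\usepackage{enumerate,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\df}{\operatorname{def}}

\title{Optimal Redundancy for Any Number of Separated Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code of length $n$ that corrects $t$ insertions or deletions needs about $t\log_2 n$ redundant bits, and for large $t$ the known codes use about twice as many. We prove that the lower bound is the truth when the errors are pairwise at distance at least $n^{1/2+o(1)}$, a condition satisfied by almost all error patterns. For every $t=n^{o(1)}$, we construct a code with redundancy $t\log_2 n+O(t\log_2\log_2 n)$ that corrects every such pattern, in time polynomial in $n$ with an exponent independent of $t$. Allowing $k$ further edits at arbitrary locations costs $O(k\log_2 n)$ more bits. We then determine asymptotically the minimum redundancy of reconstruction codes for $t$ separated insertions, for every fixed $t$ and every number $N$ of reads outside $t$ intervals of bounded ratio. The problem without a separation condition is not settled here.
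\end{abstract}

\section{Introduction}
In the sequence reconstruction problem of Levenshtein \cite{Lev01}, a receiver is given $N$ distinct noisy copies of a codeword, called \emph{reads}, and must recover the codeword without error. This is possible exactly when any two error balls centered at codewords share fewer than $N$ sequences. For insertions, the largest such intersection was found in \cite{Lev01} for the whole space, and by Sala et al. \cite{Sala} for codes of any given Levenshtein distance.

When $N$ is prescribed, one asks instead for the least redundancy that makes recovery possible. Cai et al. \cite{Cai} answered this question for one edit, and Chrisnata et al. \cite{CKY} studied two deletions. For two insertions, Ye, Liu, Zhang and Ge \cite{YLZG} found the leading term of the optimal redundancy for all $N\ge5$; see also Sun and Ge \cite{SG}. The optimal codes in \cite{YLZG} correct at most one insertion from a single read. To continue to an arbitrary number $t$ of insertions, one needs optimal codes that correct several.

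The size of such codes is a problem dating from \cite{Lev66}, where their redundancy was placed between $t\log n$ and $2t\log n$, up to additive constants. (All logarithms are to base $2$.) En Gad \cite{EG} recently lowered the upper bound to $(2t-1)\log n+O(\log\log n)$ by a probabilistic argument. Efficient constructions now reach the coefficient $2t$ for fixed $t$ \cite{BWHV,GSY}.

In this paper, we close the gap for errors that are \emph{separated}, meaning that any two of them are at distance at least $\Lambda=\sqrt{nt}\log^6 n$. Almost all patterns of $t=n^{o(1)}$ errors are separated. For this reason the lower bound remains $(1-o(1))t\log n$, and the counting argument behind the upper bound $2t\log n$ gains nothing from the restriction. We show that $t\log n+O(t\log\log n)$ bits suffice to correct every separated pattern. The code is defined by explicit parity checks and has an efficient decoder. The separation condition may also fail for $o(t)$ of the errors without affecting the leading term. From this we obtain the tradeoff between redundancy and the number of reads for every fixed number of separated insertions. Table~\ref{tb} compares the results. We stress that they do not improve the known bounds when all $t$ errors may be placed arbitrarily.

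\begin{table}[ht]
\centering
\caption{Leading term of the redundancy for $t$ insertions, $t$ fixed}\label{tb}
\begin{tabular}{c|c|c|c|c}
\hline
Locations & The value of $N$ & Lower bound & Upper bound & Reference\\
\hline
arbitrary & $1$ & $t\log n$ & $(2t-1)\log n$ & \cite{Lev66,EG}\\
arbitrary & $1$ & $t\log n$ & $2t\log n$, efficient & \cite{Lev66,BWHV,GSY}\\
arbitrary, $t=2$ & $5\le N\le n+3$ & $\log n$ & $\log n$ & \cite{YLZG}\\
\hline
separated & $1$ & $t\log n$ & $t\log n$, efficient decoder & Theorem~\ref{thm_main}\\
separated & $n^{t-r-1}\ll N\ll n^{t-r}$, $1\le r<t$ & $r\log n$ & $r\log n$ & Theorem~\ref{thm_reads}\\
\hline
\end{tabular}
\end{table}

The construction cuts a sequence into about $\sqrt n$ blocks of length about $\sqrt n$. A binary BCH code finds the damaged blocks at a cost of $\frac12\log n$ bits per error. A Reed--Solomon erasure code then restores their Varshamov--Tenengolts (VT) checksums at the same cost.

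Several ingredients of this plan are known. Cutting at occurrences of a fixed pattern and protecting block hashes with a Reed--Solomon code appears in \cite{BGZ,CJLW,SB}. Blockwise VT checksums were combined with outer parity checks in \cite{AVG}. The Guess \& Check codes of \cite{GC} treat damaged blocks as erasures, but find them by exhaustive search and may fail. A related restriction on the errors defines the segmented channels of \cite{LM}.

What is new, to our knowledge, is the handling of the block boundaries. An error that creates or destroys a boundary damages two blocks, and since every error may be of this kind, a direct implementation loses a factor of two. We define the boundaries through a parity rule under which each error changes at most one bit of the first code and erases at most one symbol of the second.

Section~\ref{sec_not} states the problem and the known results that we use. Section~\ref{sec_pre} proves the lower bound and the lemmas on boundaries. The codes for one read are constructed in Section~\ref{sec_one}, and several reads are treated in Section~\ref{sec_many}. Section~\ref{sec_con} lists open problems.

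\section{Notations and Problem statement}\label{sec_not}
Let $\Sigma=\{0,1\}$. For a sequence $\bm u$ we write $|\bm u|$ for its length and $\bm u[i:j]$ for the subword $u_i\cdots u_j$. The \emph{gaps} of $\bm u$ are the integers $0,\ldots,|\bm u|$, where gap $c$ lies after the first $c$ symbols. A \emph{run} is a maximal constant subword.

An \emph{edit} of $\bm x\in\Sigma^n$ at \emph{location} $i$ deletes $x_i$, substitutes $x_i$, or inserts a symbol just before $x_i$. An insertion at the end has location $n+1$. Locations always refer to the original sequence, and several insertions may share a location. An \emph{indel} is an insertion or a deletion. A set of indels is \emph{$\Lambda$-separated} if their locations pairwise differ by at least $\Lambda$, where $\Lambda$ is a positive integer.

Let $I_t(\bm x)$ be the set of supersequences of $\bm x$ of length $n+t$, and let $I_t^\Lambda(\bm x)$ consist of those obtainable by $t$ insertions that are $\Lambda$-separated. Let $B_{t,k}^\Lambda(\bm x)$ be the set of sequences obtainable by at most $t$ indels that are $\Lambda$-separated, together with at most $k$ \emph{extra} edits of any kind at any locations. Thus $I_t^\Lambda(\bm x)\subseteq B^\Lambda_{t,0}(\bm x)$.

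\begin{dfn}
A code $\mathcal C\subseteq\Sigma^n$ is an \emph{$(n,N;I_t^\Lambda)$-reconstruction code} if $|I_t^\Lambda(\bm x)\cap I_t^\Lambda(\bm x')|<N$ for all distinct $\bm x,\bm x'\in\mathcal C$. Its \emph{redundancy} is $n-\log|\mathcal C|$, and $\rho(n,N;I_t^\Lambda)$ denotes the least redundancy of such a code.
\end{dfn}

Our aim is to determine $\rho(n,N;I_t^\Lambda)$. For $\bm x,\bm x'\in\Sigma^n$, let $d_L(\bm x,\bm x')$ be the least $\ell$ with $I_\ell(\bm x)\cap I_\ell(\bm x')\neq\emptyset$. Let $N^+(n,t,\ell)$ be the maximum of $|I_t(\bm x)\cap I_t(\bm x')|$ over all pairs with $d_L(\bm x,\bm x')\ge\ell$. The exact formula of \cite{Sala} gives, for fixed $t\ge\ell\ge1$,
\begin{equation}\label{eq_sala}
N^+(n,t,\ell)=(1+o(1))\binom{2\ell}{\ell}\frac{n^{t-\ell}}{(t-\ell)!}.
\end{equation}

We use three further known results.

\begin{lem}[\cite{Lev66}]\label{lem_vt}
Let $\bm u\ne\bm v\in\Sigma^\ell$ and $M\ge\ell+1$. If $\sum_i iu_i\equiv\sum_i iv_i\pmod M$, then no sequence is obtainable both from $\bm u$ and from $\bm v$ by one indel.
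\end{lem}

\begin{lem}[BCH and Reed--Solomon decoding, see \cite{MS}]\label{lem_alg}
Let $\gamma_1,\ldots,\gamma_M$ be distinct nonzero elements of a finite field $\mathbb F$ of characteristic two.
\begin{enumerate}[(i)]
\item A set $A\subseteq\{1,\ldots,M\}$ with $|A|\le T$ is determined by the $T$ sums $\sum_{j\in A}\gamma_j^e$, $e=1,3,\ldots,2T-1$.
\item Suppose that $\bm z\in\mathbb F^M$ has at most $v$ nonzero entries outside a given set of $f$ coordinates, and that $f+2v\le T$. Then $\bm z$ is determined by the $T$ sums $\sum_j z_j\gamma_j^e$, $0\le e<T$.
\end{enumerate}
In both cases decoding takes time polynomial in $|\mathbb F|$ and $T$.
\end{lem}

\begin{lem}\label{lem_sketch}
For $0\le e\le\sqrt n$ there is a map $\psi_e$ from $\Sigma^n$ to strings of $O(e\log n)$ bits such that $\bm x$ is determined by $\psi_e(\bm x)$ and any sequence within $e$ edits of $\bm x$. With $O(e\log^2n)$ bits, both $\psi_e$ and the recovery of $\bm x$ can be computed in time $n^{O(1)}$.
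\end{lem}

The first assertion follows by greedily coloring the graph that joins sequences within $2e$ edits of each other, since this graph has degree $n^{O(e)}$. The second is the deterministic document exchange theorem of \cite{CJLW,Hae}. The map $\psi_0$ is constant.

\section{Preliminary results}\label{sec_pre}
We first check that separation does not weaken the sphere-packing bound.

\begin{lem}\label{lem_lower}
If $t\Lambda\le n/2$, then $\rho(n,1;I_t^\Lambda)\ge t\log(n/t)-2t$.
\end{lem}
\begin{IEEEproof}
Given a set $S\subseteq\{1,\ldots,n\}$, insert $1-x_i$ before $x_i$ for each $i\in S$. Distinct sets give distinct sequences, as one sees at the least location that belongs to only one of them. At least $\binom{n-(t-1)\Lambda}{t}\ge(n/2t)^t$ sets of size $t$ are $\Lambda$-separated. A code with disjoint balls therefore satisfies $|\mathcal C|\,(n/2t)^t\le2^{n+t}$.
\end{IEEEproof}

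The next definition is the parity rule mentioned in the introduction. In our application a sequence is divided into $m$ cells, $c_j$ is the position of the marker in cell $j$ if there is one, and $c_{m+1}$ is the length of the sequence.

\begin{dfn}[Live indices]\label{df_live}
A \emph{configuration} is a list $\bm c=(c_1,\ldots,c_{m+1})$ in which $c_{m+1}$ is an integer and every other entry is an integer or is undefined. For $j\le m$, let $j^+$ be the least index greater than $j$ whose entry is defined. The index $j$ is \emph{live} if $c_j$ is defined and $c_{j^+}-c_j$ is odd.
\end{dfn}

A \emph{move at $j$ with shift $e$} replaces $c_j$ by an arbitrary entry, defined or not, and adds $e$ to every defined entry after it.

\begin{lem}\label{lem_parity}
A move changes the set of live indices in at most two elements. If its shift is odd, it changes this set in at most one element.
\end{lem}
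\begin{IEEEproof}
Let the move be at $j$, and let $i<j$ be the largest index whose entry is defined. Only $i$ and $j$ can change their status, and if there is no such $i$, only $j$ can. Whether or not $c_j$ is defined, the number of live indices in $\{i,j\}$ is congruent to $c_{j^+}-c_i$ modulo $2$. An odd shift changes this parity, so exactly one of $i,j$ changes its status.
\end{IEEEproof}

We now define markers that can still be located after they are damaged. Fix an integer $h\ge8$. The \emph{defect} $\df_{\bm u}(c)$ of a gap $c$ of $\bm u$ is the Hamming distance between $\bm u[c-h+1:c+h]$ and $0^h1^h$, where every position outside $\bm u$ counts as a mismatch. Two factorizations $\bm u=\bm a\bm b$ and $\bm u'=\bm a'\bm b'$ are \emph{compatible} if one of the pairs $(\bm a,\bm a')$, $(\bm b,\bm b')$ is equal and the other differs by at most one indel. Defects have two simple properties.
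\begin{enumerate}[(D1)]
\item If $\bm u$ is a subword of $\bm w$, then the defect of a gap in $\bm u$ is at least its defect in $\bm w$.
\item For compatible factorizations, $\df_{\bm u}(|\bm a|)$ and $\df_{\bm u'}(|\bm a'|)$ differ by at most one. Consequently, if $\bm u'$ is within one indel of $\bm u$, then for every gap $c'$ of $\bm u'$ there is a gap $c$ of $\bm u$ with $|c-c'|\le1$ and $\df_{\bm u}(c)\le\df_{\bm u'}(c')+1$.
\end{enumerate}
For (D2), note that the $h$ positions on the altered side of the gap lose at most one entry and gain at most one. Moreover, every factorization of $\bm u'$ is compatible with some factorization of $\bm u$.

\begin{dfn}[Markers and anchors]
A sequence $\bm u$ is \emph{marked at} the gap $c$ if
\[
\bm u[c-h:c+h+1]=1\,0^h1^h\,0
\]
and every gap of $\bm u$ of defect at most $2$ lies in $\{c-1,c,c+1\}$. An \emph{anchor} of $\bm u$ is a gap of defect at most $1$ that is the right end of a run of exactly $h$ zeros or the left end of a run of exactly $h$ ones.
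\end{dfn}

A sequence is marked at no more than one gap, because $u_cu_{c+1}=01$ cannot hold for two consecutive values of $c$. We call this gap its \emph{marker}.

\begin{lem}\label{lem_anchor}
Let $\bm u=\bm a\bm b$ be marked at $c=|\bm a|$, and let $\bm u'$ be within one indel of $\bm u$. Then $\bm u'$ has an anchor, and cutting $\bm u'$ at any anchor gives a factorization compatible with $\bm a\bm b$.
\end{lem}
\begin{IEEEproof}
Let $Z$ and $O$ be the runs $0^h$ and $1^h$ that meet at $c$. Say that one of them \emph{survives} if its $h$ symbols form a run of $\bm u'$. There are two ways for $Z$ not to survive.
\begin{itemize}
\item A symbol of $Z$ is deleted, or a $1$ is inserted strictly inside $Z$. Then every run of $\bm u'$ containing a symbol of $Z$ is shorter than $h$.
\item A $0$ is inserted in or next to $Z$, or the $1$ before $Z$ is deleted and $Z$ merges with an earlier run. Then the run containing $Z$ is longer than $h$.
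\end{itemize}
In both cases $O$ survives. If $Z$ survives, then the indel lies on one side of its right end, so cutting there gives a compatible factorization. By (D2) this gap has defect at most $1$, and hence it is an anchor. The same holds for the left end of $O$ if $O$ survives. Thus an anchor exists.

Conversely, let $c'$ be any anchor. By symmetry, suppose that it is the right end of a run $Z'$ of exactly $h$ zeros. By (D2) and the definition of a marker, $|c'-c|\le2$. One of the symbols $u_{c-4},u_{c-3}$ of $Z$ is not deleted, and its position in $\bm u'$ lies between $c-5$ and $c-2$. As $h\ge8$, this symbol belongs to $Z'$. Since $Z'$ has length $h$, neither of the two cases above occurs. So $Z$ survives and $Z'=Z$.
\end{IEEEproof}

\section{Reconstruction codes for $N=1$}\label{sec_one}
Throughout this section $t\ge1$, $k\ge0$ and $s=t+k\le n^{1/4}$. We assume that $n$ exceeds an absolute constant, and all implied constants are absolute. Let $h$ be the least positive integer for which
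\[
R=\left\lfloor\frac{4^h}{400h^2}\right\rfloor\ge\sqrt{ns}\,\log^2n,
\]
and put
\[
m=\lfloor n/R\rfloor,\qquad K=25600\,h^2\lceil\log n\rceil,\qquad L=(K+2)R.
\]
Then $h=\Theta(\log n)$, $R=\Theta(\sqrt{ns}\log^2n)$ and $K=O(\log^3n)$. We fix $\Lambda\ge\sqrt{ns}\log^6n$, so that $4R\le L<\Lambda$.

The \emph{borders} are $b_j=jR$ for $0\le j<m$, and $b_m=n$. For a sequence $\bm w$ whose length is within $s$ of $n$, its \emph{cells} are the $m$ subwords obtained by cutting at the gaps $b_1,\ldots,b_{m-1}$. Define a configuration by setting $c_j(\bm w)=b_{j-1}+c$ if the $j$th cell is marked at $c$, leaving $c_j(\bm w)$ undefined if it is not marked, and setting $c_{m+1}(\bm w)=|\bm w|$. Let $A(\bm w)$ be its set of live indices.

\begin{dfn}
A sequence $\bm x\in\Sigma^n$ is \emph{good} if
\begin{enumerate}[(G1)]
\item every gap within distance $2s+h+2$ of a border has defect at least $4$ in $\bm x$;
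\item any $K$ consecutive indices in $\{1,\ldots,m\}$ include an element of $A(\bm x)$;
\item the subwords of $\bm x$ of length $W=\lceil3\log n\rceil$ are pairwise distinct.
\end{enumerate}
\end{dfn}

Condition (G3) is needed only in Section~\ref{sec_many}. The next lemma is proved in the Appendix.

\begin{lem}\label{lem_good}
All but an $o(1)$ fraction of the sequences in $\Sigma^n$ are good.
\end{lem}

Let $\bm x$ be good, write $A(\bm x)=\{j_1<\cdots<j_p\}$, and put $j_0=0$. Cutting $\bm x$ at the live markers $c_{j_1}(\bm x),\ldots,c_{j_p}(\bm x)$ gives its \emph{blocks} $\bm B_0,\ldots,\bm B_p$. By Definition~\ref{df_live}, the distance from a marker to the next marker, or to the end if there is none, is odd when the marker is live and even otherwise. Hence
\begin{equation}\label{eq_odd}
|\bm B_i|\equiv1\pmod 2\quad(1\le i\le p),\qquad|\bm B_0|\equiv n-p\pmod2.
\end{equation}
By (G2), a block meets at most $K+1$ cells, whose total length is at most $L$. In particular $|\bm B_i|\le L$.

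Let $\mathbb F$ and $\mathbb F'$ be the smallest fields of characteristic two with $|\mathbb F|>m$ and $|\mathbb F'|\ge3(L+1)$. Choose distinct nonzero elements $\alpha_1,\ldots,\alpha_m\in\mathbb F$ and $\beta_0,\ldots,\beta_m\in\mathbb F'$; the latter exist because $m\le L$. Regard $\mathbb Z_3\times\mathbb Z_{L+1}$ as a subset of $\mathbb F'$ through a fixed injection, and define
\[
\varphi(\bm u)=\Bigl(|\bm u|\bmod3,\ \sum_iiu_i\bmod(L+1)\Bigr)\in\mathbb F'.
\]
With $T=t+6k$ and $T'=t+8k$, our parity checks are
\[
f(\bm x)=\Bigl(\sum_{j\in A(\bm x)}\alpha_j^e\Bigr)_{e=1,3,\ldots,2T-1},\qquad
g(\bm x)=\Bigl(\sum_{i=0}^p\varphi(\bm B_i)\,\beta_{j_i}^e\Bigr)_{0\le e<T'}.
\]

Before stating the construction, we describe how errors act on the markers. Let $\bm x$ be good, with cells $\bm X_1,\ldots,\bm X_m$. Let $\bm y\in B^\Lambda_{t,k}(\bm x)$, and fix a set of edits producing it. Write $\bm y=\bm Y_1\cdots\bm Y_m$, where $\bm Y_j$ results from applying to $\bm X_j$ the edits located in it; location $n+1$ is assigned to the last cell. The receiver does not know the $\bm Y_j$. It knows the cells of $\bm y$, which we denote by $\widehat{\bm Y}_1,\ldots,\widehat{\bm Y}_m$.

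Call $j$ \emph{calm} if no extra edit is located in $\bm X_{j-1}\bm X_j\bm X_{j+1}$, where cells with indices out of range are empty. At most $3k$ indices are not calm. Since $4R<\Lambda$, these three cells suffer at most one indel in total when $j$ is calm.

\begin{lem}\label{lem_calm}
If $j$ is calm, then $\bm Y_j$ and $\widehat{\bm Y}_j$ have the same marker, or both have none, and they have the same anchors. Here their gaps are regarded as gaps of $\bm y$.
\end{lem}
\begin{IEEEproof}
Suppose that a gap $c'$ of $\bm y$ within distance $s+h+1$ of $b_{j-1}$ or $b_j$ has defect at most $2$ in $\bm y$. Since $s+h=o(R)$, it has the same defect in $\bm Y_{j-1}\bm Y_j\bm Y_{j+1}$. By (D2) and (D1), some gap of $\bm x$ within distance $s+1$ of $c'$ has defect at most $3$. This contradicts (G1).

The ends of both $\bm Y_j$ and $\widehat{\bm Y}_j$ are within distance $s$ of $b_{j-1}$ and $b_j$. By (D1), a gap of defect at most $2$ in either sequence therefore lies in both, at distance more than $h+1$ from their ends. Markers and anchors are determined by these gaps and by the $h+1$ symbols on each side of them.
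\end{IEEEproof}

\begin{lem}\label{lem_live}
The symmetric difference of $A(\bm x)$ and $A(\bm y)$ has at most $t+6k$ elements.
\end{lem}
\begin{IEEEproof}
Start from the configuration of $\bm x$. For $j=1,\ldots,m$ in turn, make the move at $j$ that sets the $j$th entry to $c_j(\bm y)$ and has shift $|\bm Y_j|-|\bm X_j|$. The result is the configuration of $\bm y$. If $j$ is calm and $\bm X_j$ suffers no edit, the move changes nothing, by Lemma~\ref{lem_calm}. There are at most $t$ other calm indices, and their shifts are odd. At most $3k$ indices remain. Now apply Lemma~\ref{lem_parity}.
\end{IEEEproof}

\begin{thm}\label{thm_main}
Let $t\ge1$, $k\ge0$, $s=t+k\le n^{1/4}$ and $\Lambda\ge\sqrt{ns}\log^6n$, with $n$ sufficiently large. For any values $\bm\sigma_1,\bm\sigma_2,\bm\sigma_3$, let
\[
\mathcal C=\{\bm x\in\Sigma^n:\ \bm x\text{ is good},\ f(\bm x)=\bm\sigma_1,\ g(\bm x)=\bm\sigma_2,\ \psi_{9k}(\bm x)=\bm\sigma_3\}.
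\]
Then the balls $B_{t,k}^\Lambda(\bm x)$, $\bm x\in\mathcal C$, are pairwise disjoint. For some choice of $\bm\sigma_1,\bm\sigma_2,\bm\sigma_3$, the redundancy of $\mathcal C$ is at most
\[
t\log n+3t\log\log n+O(t+k\log n).
\]
If $k=0$, then $\mathcal C$ can be decoded in time $n^{O(1)}$, with an exponent independent of $t$. The same holds for every $k$ if the term $k\log n$ is replaced by $k\log^2n$.
\end{thm}
\begin{IEEEproof}
Let $\bm x\in\mathcal C$ and $\bm y\in B_{t,k}^\Lambda(\bm x)$. We recover $\bm x$ in five steps.

\textbf{Step 1: the live cells.} Compute $A(\bm y)$ and add its power sums to $\bm\sigma_1$. This gives the power sums of the symmetric difference of $A(\bm x)$ and $A(\bm y)$. By Lemmas~\ref{lem_live} and~\ref{lem_alg}(i), we obtain $A(\bm x)=\{j_1,\ldots,j_p\}$.

\textbf{Step 2: the blocks.} For each $i\ge1$, cut $\bm y$ at an anchor of $\widehat{\bm Y}_{j_i}$, or at the left end of this cell if it has no anchor. This gives $\bm y=\widehat{\bm B}_0\cdots\widehat{\bm B}_p$.

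Call the $i$th cut \emph{reliable} if $j_i$ is calm. By Lemmas~\ref{lem_anchor} and~\ref{lem_calm}, a reliable cut factors $\bm Y_{j_i}$ compatibly with the factorization of $\bm X_{j_i}$ at its marker. Hence the reliable cuts divide $\bm x$ and $\bm y$ into corresponding \emph{pieces} with the following property. Each edit can be charged to one piece that meets its cell, in such a way that corresponding pieces differ by at most the number of edits charged to them.

Call $\bm B_i$ \emph{clean} if every cell it meets is calm. Three consecutive cells meet at most four blocks, so at most $4k$ blocks are not clean. Since $L<\Lambda$, the cells meeting any one block contain at most one of the separated indels. A clean block is a piece by itself. Therefore, if $\bm B_i$ is clean, then $\widehat{\bm B}_i$ equals $\bm B_i$ or differs from it by one indel, and the latter happens for at most $t$ clean blocks. The other pieces consist of blocks that are not clean, and at most $k+4k$ edits are charged to them altogether.

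\textbf{Step 3: the checksums.} The parity of each $|\bm B_i|$ is known from \eqref{eq_odd}. Flag the indices $i$ for which $|\widehat{\bm B}_i|$ has the wrong parity. A clean block that is not flagged is undamaged. Let $v_1$ and $v_2$ be the numbers of flagged and unflagged blocks that are not clean. There are at most $t+v_1$ flags, and the vector
\[
\bigl(\varphi(\bm B_i)-\varphi(\widehat{\bm B}_i)\bigr)_{0\le i\le p}
\]
has at most $v_2$ nonzero entries outside them. Its $T'$ power sums with respect to $\beta_{j_0},\ldots,\beta_{j_p}$ can be computed from $\bm\sigma_2$ and $\bm y$. As $t+v_1+2v_2\le t+8k=T'$, Lemma~\ref{lem_alg}(ii) gives every $\varphi(\bm B_i)$.

\textbf{Step 4: the separated errors.} For each $i$, search for a sequence of length at most $L$ that is within one indel of $\widehat{\bm B}_i$ and has checksum $\varphi(\bm B_i)$. Replace $\widehat{\bm B}_i$ by such a sequence if one exists, and leave it unchanged otherwise. Let $\widetilde{\bm x}$ be the resulting concatenation.

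If $\bm B_i$ is clean, then it is a solution of this search. Any solution has the same length, since the three possible lengths are distinct modulo $3$. By Lemma~\ref{lem_vt}, $\bm B_i$ is the only solution. Thus all clean blocks are restored. In the other blocks we have made at most $4k$ indels. It follows that $\widetilde{\bm x}$ is within $9k$ edits of $\bm x$.

\textbf{Step 5: the extra errors.} Recover $\bm x$ from $\widetilde{\bm x}$ and $\bm\sigma_3$ by Lemma~\ref{lem_sketch}. If $k=0$, then $\widetilde{\bm x}=\bm x$ already.

This proves that the balls are disjoint. Steps 1--4 take time $n^{O(1)}$, since both fields have at most $n$ elements. Step 5 does too if the efficient version of $\psi_{9k}$ is used.

For the redundancy, observe that $|\mathbb F|\,|\mathbb F'|=O(mL)=O(n\log^3n)$. The three checks thus occupy at most
\[
(t+6k)\log|\mathbb F|+(t+8k)\log|\mathbb F'|+O(k\log n)\le t\log n+3t\log\log n+O(t+k\log n)
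\]
bits. By Lemma~\ref{lem_good} at least half of all sequences are good, and the most frequent value of the checks gives the required code.
\end{IEEEproof}

The decoder uses only $\bm y$ and the values of the checks. So the checks also serve as a sketch from which any good sequence can be recovered. Combining the theorem with Lemma~\ref{lem_lower} gives the optimal leading term.

\begin{cor}\label{cor_opt}
If $t=n^{o(1)}$ and $\sqrt{nt}\log^6n\le\Lambda\le n/(2t)$, then $\rho(n,1;I_t^\Lambda)=(1+o(1))\,t\log n$. For fixed $t$, the error term is $O(\log\log n)$.
\end{cor}

The next corollary bounds the proportion of patterns that the theorem does not cover.

\begin{cor}
Let $t=n^{o(1)}$ and $0\le k\le t$, and take $\Lambda=\lceil\sqrt{ns}\log^6n\rceil$ in Theorem~\ref{thm_main}. All but a fraction $n^{-(k+1)(1/2-o(1))}$ of the $t$-subsets $S$ of $\{1,\ldots,n\}$ have the following property: every codeword is recovered after any choice of one indel at each location of $S$.
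\end{cor}
\begin{IEEEproof}
Draw the elements of $S$ one at a time, and call an element \emph{late} if it is at distance less than $\Lambda$ from an earlier one. Given the earlier elements, this has probability at most $3t\Lambda/n$. The elements that are not late are $\Lambda$-separated, and the late ones may be treated as extra edits. More than $k$ elements are late with probability at most $(3t^2\Lambda/n)^{k+1}$.
\end{IEEEproof}

\section{Reconstruction codes for $N>1$}\label{sec_many}
In this section $t$ is fixed and $\sqrt{nt}\log^6n\le\Lambda=o(n)$. We would like to apply \eqref{eq_sala} to a code from Theorem~\ref{thm_main} that corrects $r<t$ separated insertions. Such a code need not have Levenshtein distance greater than $r$. The following lemma shows that this distance bound does hold for every pair of codewords that share a read. It uses the rigidity of sequences without long repeated subwords, which is also exploited in \cite{ABGHK,EG}.

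\begin{lem}\label{lem_align}
Let $n$ be sufficiently large, let $\bm x,\bm x'\in\Sigma^n$, and suppose that $\bm x$ satisfies \textup{(G3)}. If $I_t^\Lambda(\bm x)\cap I_t^\Lambda(\bm x')\ne\emptyset$, then $I_d^\Lambda(\bm x)\cap I_d^\Lambda(\bm x')\neq\emptyset$ for $d=d_L(\bm x,\bm x')$.
\end{lem}
\begin{IEEEproof}
An \emph{alignment} is a lattice path from $(0,0)$ to $(n,n)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$, in which a diagonal step may end at $(i,j)$ only if $x_i=x'_j$. It describes a common supersequence. A vertical step at abscissa $i$ is an insertion into $\bm x$ at location $i+1$, and a horizontal step at ordinate $j$ is an insertion into $\bm x'$ at location $j+1$. The least possible number of vertical steps is $d$.

Read a sequence of $I_t^\Lambda(\bm x)\cap I_t^\Lambda(\bm x')$ from left to right, skipping the symbols that are insertions for both $\bm x$ and $\bm x'$. This gives an alignment $\pi$ with at most $t$ vertical steps, whose abscissae pairwise differ by at least $\Lambda$. The same is true of the ordinates of its horizontal steps. Among the alignments with $d$ vertical steps, let $\pi'$ share as many steps with $\pi$ as possible. It suffices to show that every nondiagonal step of $\pi'$ is a step of $\pi$.

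Consider two distinct subpaths of $\pi$ and $\pi'$ with the same endpoints and no other common vertex. If both reach an ordinate $j$ by diagonal steps, then these steps end at abscissae $i\ne i'$, and $x_i=x'_j=x_{i'}$. The nondiagonal steps of the two paths number at most $4t$. They divide such ordinates into at most $4t+1$ intervals, on each of which $i-j$ and $i'-j$ are constant. By (G3), each interval has fewer than $W$ elements. Hence the subpaths have height and width at most $(4t+1)W+4t<\Lambda$.

It follows that the subpath of $\pi$ has at most one vertical step and at most one horizontal step. The subpath of $\pi'$ has strictly fewer nondiagonal steps, since otherwise we could replace it by that of $\pi$, contrary to the choice of $\pi'$. The two counts have the same parity, because the endpoints agree. So the subpath of $\pi'$ has no nondiagonal step, as required.
\end{IEEEproof}

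We can now state the tradeoff between redundancy and the number of reads.

\begin{thm}\label{thm_reads}
Fix $t\ge1$ and $\varepsilon>0$, and let $\sqrt{nt}\log^6n\le\Lambda=o(n)$. Then
\[
\rho(n,N;I_t^\Lambda)=
\begin{cases}
t\log n+O(\log\log n), & \text{if }N=1,\\[2pt]
r\log n+O(\log\log n), & \text{if }1\le r<t\text{ and }N^+(n,t,r+1)<N\le(1-\varepsilon)\dfrac{n^{t-r}}{(t-r)!},\\[6pt]
0, & \text{if }N>N^+(n,t,1).
\end{cases}
\]
\end{thm}
\begin{IEEEproof}
The first case is Corollary~\ref{cor_opt}. In the last case the whole space is a reconstruction code. Consider the middle case.

For the upper bound, take the code $\mathcal C$ of Theorem~\ref{thm_main} with $r$ in place of $t$ and with $k=0$. Suppose that distinct codewords $\bm x,\bm x'$ satisfy $I_t^\Lambda(\bm x)\cap I_t^\Lambda(\bm x')\neq\emptyset$. Since $B^\Lambda_{r,0}(\bm x)$ and $B^\Lambda_{r,0}(\bm x')$ are disjoint, Lemma~\ref{lem_align} gives $d_L(\bm x,\bm x')\ge r+1$. The intersection therefore has at most $N^+(n,t,r+1)<N$ elements.

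For the lower bound, suppose that $\bm x\neq\bm x'$ and $\bm z\in I_r^\Lambda(\bm x)\cap I_r^\Lambda(\bm x')$. Choose $t-r$ positions of $\bm z$ at distance at least $\Lambda+2t$ from one another and from all symbols of $\bm z$ that were inserted into $\bm x$ or into $\bm x'$. The number of choices is at least
\[
\frac{\bigl(n-4t(\Lambda+2t)\bigr)^{t-r}}{(t-r)!}=(1-o(1))\frac{n^{t-r}}{(t-r)!},
\]
which is at least $N$ for large $n$. Before each chosen symbol, insert its complement. As in Lemma~\ref{lem_lower}, the resulting sequences are distinct, and all of them lie in $I_t^\Lambda(\bm x)\cap I_t^\Lambda(\bm x')$. Hence every $(n,N;I_t^\Lambda)$-reconstruction code is an $(n,1;I_r^\Lambda)$-reconstruction code, and Lemma~\ref{lem_lower} applies.
\end{IEEEproof}

By \eqref{eq_sala}, the values of $N$ not covered by the theorem lie in $t$ intervals. The endpoints of each interval differ by a factor bounded in terms of $t$ and $\varepsilon$.

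\section{Conclusion}\label{sec_con}
We have shown that a separated insertion or deletion costs $(1+o(1))\log n$ redundant bits, which is the value given by sphere packing. For a fixed number of separated insertions, each additional factor of $n$ in the number of reads saves the cost of one error. The proof rests on Lemma~\ref{lem_parity}, which allows damaged block boundaries to be repaired at no extra cost.

Three questions remain.
\begin{enumerate}[(1)]
\item Can the separation be removed, or lowered to $n^{\delta}$ with $\delta<1/2$? With shorter blocks there are more than $\sqrt n$ of them, and a Reed--Solomon erasure costs more bits than the checksum it restores. This leads to codes of fixed Hamming distance $d$ over small nonbinary alphabets. For a general fixed alphabet, the construction of \cite{Yek} has redundancy about $(d-3)\log n$, against a lower bound of $\lfloor(d-1)/2\rfloor\log n$.
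\item Can separated substitutions be included at the same cost as indels? They do not change the length of a cell, so the second part of Lemma~\ref{lem_parity} does not apply to them.
\item What is $\rho(n,N;I_t^\Lambda)$ in the remaining intervals? For $2\le N\le\binom{2t}{t}$, our results place its leading coefficient between $t-1$ and $t$.
\end{enumerate}

\appendices
\section{The proof of Lemma~\ref{lem_good}}
Let $\bm x$ be uniformly distributed on $\Sigma^n$. We show that each condition fails with probability $o(1)$.

\emph{Condition (G1).} If a gap has defect at most $3$, then at least $2h-3$ of the positions of its window exist, and at most three of them are mismatches. This has probability $O(h^34^{-h})=O(h/R)$. The condition concerns $O(m(s+h))$ gaps, so it fails with probability
\[
O\bigl(nsh^2/R^2\bigr)=O(1/\log^2n).
\]

\emph{Condition (G2).} Consider one cell $\bm u$, so that $R\le|\bm u|<2R$, and fix $c$ with $h+1\le c\le R-h-1$. The event $\bm u[c-h:c+h+1]=10^h1^h0$ has probability $4^{-h}/4$. Condition on it, and consider a gap $c+d$ with $d\ge2$; the gaps $c-d$ are symmetric.
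\begin{itemize}
\item If $d\le h$, then the left half of its window contains $d$ ones and the right half contains a zero. So the defect is at least $3$.
\item If $h<d\le2h-3$, then the left half contains at least $2h-d\ge3$ ones.
\item If $d\ge2h-2$, then the window contains at most three prescribed positions. For the defect to be at most $2$, at most two positions can be missing, so at least $2h-5$ are uniformly random. The defect is therefore at most $2$ with probability at most $3h^2\,2^{5-2h}=96h^24^{-h}$.
\end{itemize}
There are at most $2R$ gaps, and $192Rh^24^{-h}<1/2$. Thus $\bm u$ is marked at $c$ with probability at least $4^{-h}/8$.

These events are disjoint for different $c$, and there are at least $R/4$ admissible values of $c$ of each parity. Since $R\ge4^h/(800h^2)$, each entry $c_j(\bm x)$ with $j\le m$ is defined and even with probability at least
\[
R\,4^{-h}/32\ge1/(25600h^2),
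\]
and likewise defined and odd. Distinct cells are independent. The probability that $K$ given consecutive cells do not contain markers of both parities is thus at most $2\exp(-K/(25600h^2))\le2/n$. If both parities occur, then two successive markers among these cells have opposite parities, and the first of them is live. A union bound over at most $m\le\sqrt n$ choices of the cells proves the claim.

\emph{Condition (G3).} Two subwords of length $W$ at different positions are equal with probability $2^{-W}$, whether or not they overlap. So the condition fails with probability at most $n^22^{-W}\le1/n$.\hfill$\blacksquare$

\end{document}
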